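# Three-Body Recombination in a Mixture of Fermionic Chromium and Lithium Atoms near a Feshbach Resonance of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the threshold rate at which two identical fermions and a third atom recombine into a shallow dimer, for any mass ratio, scattering length $a>0$ and resonance range $R^*$. An exact sum rule expresses the rate through one positive function of $R^*/a$. For mass ratios up to $13.6$ we give a convergent series for this function and closed-form bounds on both sides. Below mass ratio $8.62$ the rate vanishes at no width, whereas between $8.62$ and $13.6$ it vanishes at exactly one value of $R^*/a$. For $^{53}$Cr-$^{53}$Cr-$^6$Li collisions this zero lies in the window $200<a/R^*<280$. At $a=R^*$ the rate exceeds the zero-range prediction more than $8000$-fold. Within the model, our closed formula is accurate to $4\%$ for Cr-Cr-Li at $R^*\ge a$, and to $0.3\%$ for Li-Li-Cr at all widths.

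## I. INTRODUCTION

Fermi mixtures with unequal masses offer few- and many-body regimes that spin mixtures of a single element cannot reach. Examples are universal trimers [1] and repulsive gases in which the decay into molecules is weakened by quantum interference [2]. Whether such regimes can be explored depends on the lifetime of the gas near a Feshbach resonance.

The $^{53}$Cr-$^6$Li system stands out in this context. Neri *et al.* [3] realized the first cold mixture of these atoms. Later experiments reached double degeneracy [4], mapped the interspecies resonances [5] and formed LiCr molecules [6]; see Ref. [7] for a review. One of the two main reasons given in Ref. [3] for choosing this pair is a result of Petrov [2]. He obtained the recombination rate in closed form for zero-range interactions, and found that it vanishes at mass ratio $8.62$, close to the Cr-Li value of $8.80$.

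That result assumes an infinitely broad resonance, $R^*=0$. The known $s$-wave Cr-Li resonances instead have $R^*$ of thousands of Bohr radii or more [5]. Finite widths have been included in studies of three bosons [8–10], and of atom-dimer scattering and dimer relaxation in Fermi mixtures [10–12]. Further analytic zero-energy results exist for zero-range heteronuclear systems [13,14]. We know of no formula for fermionic recombination at arbitrary $R^*/a$, nor of a result on what happens to the interference zero.

Here we supply both. Our work is theoretical, and it does not improve on the atom numbers or temperatures of Refs. [3,4]. What it advances is the prediction of collisional stability that motivated those experiments, which we extend from $R^*=0$ to every width. All numerical values are evaluations of the closed formulas given below.

Section II introduces the model. Section III derives the exact rate, bounds it and determines its zeros. Section IV treats the two Cr-Li loss channels, and Section V discusses the limits of the results.

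## II. THEORETICAL SETUP

### A. Model and recombination rate

We set $\hbar=1$ and consider two identical fermions of mass $M$ and a third atom of mass $m$. Either mass may be the larger one. We define

$$
\mu=\frac{Mm}{M+m},\qquad u=\frac{M}{M+m},\qquad \gamma=\sqrt{1-u^2}.
$$

The atom-dimer reduced mass is $\mu_3=\mu/\gamma^2$.

Unlike atoms interact through the standard two-channel model [8,11], with scattering amplitude $-(1/a+R^*k^2+ik)^{-1}$. The identical fermions do not interact with each other. We take $a,R^*>0$ and write

$$
r=R^*/a,\qquad g=2\sqrt r,\qquad Z=(1+g^2)^{-1/2}.
$$

The dimer has binding energy $E_b=\kappa_b^2/2\mu$, where $\kappa_b>0$ solves $R^*\kappa_b^2+\kappa_b=1/a$. Its open-channel fraction is $Z$.

Let $\mathbf k_1,\mathbf k_2$ be the fermion momenta in the center-of-mass frame. The kinetic energy is $H_0=(k_1^2+k_2^2+2u\,\mathbf k_1\cdot\mathbf k_2)/2\mu$. For an atom-dimer collision at energy $E$, the three-atom wave function is $[\chi(\mathbf k_1)-\chi(\mathbf k_2)]/(E+i0-H_0)$. The function $\chi$ obeys the Skorniakov–Ter-Martirosian equation [11,15]

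$$
\Big(\kappa-\frac1a+R^*\kappa^2\Big)\chi(\mathbf k)+\int\frac{d^3k'}{2\pi^2}\,\frac{\chi(\mathbf k')}{k^2+k'^2+2u\,\mathbf k\cdot\mathbf k'-2\mu E-i0}=0, \tag{1}
$$

with $\kappa^2=\gamma^2k^2-2\mu E-i0$. The incident wave is $\mathcal N(2\pi)^3\delta(\mathbf k-\mathbf k_0)$. Giving the open-channel part of the dimer the norm $Z$ fixes $\mathcal N^2=2\pi\kappa_bZ/\mu^2$. At $E=0$ one has $k_0=\kappa_b/\gamma$.

The breakup amplitude is $\chi(\mathbf k_1)-\chi(\mathbf k_2)$, and recombination is the time-reversed process. Let $\bar E$ be the mean kinetic energy of the identical fermions, and let all kinetic energies be much smaller than $E_b$. The threshold law [2,16] then reduces the amplitude to $c\,\hat{\mathbf k}_0\cdot(\mathbf k_1-\mathbf k_2)$. Here $c$ is the slope at $k=0$ of the $p$-wave part of $\chi$ at $E=0$.

The final states contribute a factor $\mu_3k_0/\pi$, and the mean square of $\hat{\mathbf k}_0\cdot(\mathbf k_1-\mathbf k_2)$ is $4M\bar E/3$. For densities $n_M$ and $n_m$, the number of events per unit time and volume is therefore

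$$
\Gamma=\frac{n_M^2n_m}{2}\,\frac{\mu_3k_0}{\pi}\,\frac{4M\bar E}{3}\,|c|^2 . \tag{2}
$$

### B. Zero-energy equation

We write the $p$-wave part of $\chi$ as $\chi_1(k)\,\hat{\mathbf k}\cdot\hat{\mathbf k}_0$ and substitute

$$
\kappa=\gamma k=\frac{e^x}{\sqrt{aR^*}},\qquad \chi_1=\frac{6\pi^2\mathcal N\gamma^2}{k_0}\,\frac{\psi(x)}{\kappa^2}.
$$

After the angular integration, Eq. (1) at $E=0$ becomes $(D-\hat K)\psi=0$, where

$$
D(x)=1+g\sinh x
$$

and $\hat K$ denotes convolution with

$$
K(t)=\frac{Q_1(\cosh t/u)}{\pi u\gamma}=\frac1{\pi\gamma}\sum_{j\ge1}\frac{u^{2j-1}}{(2j+1)\cosh^{2j}t}. \tag{3}
$$

Here $Q_1$ is the Legendre function of the second kind. The kernel is even and positive, and it increases with $u$. It is analytic for $|\mathrm{Im}\,t|<\arccos u$ and decays as $(4u/3\pi\gamma)e^{-2|t|}$.

The function $D$ has one real zero $x_b$, the dimer pole, where $D'(x_b)=1/Z$. The scattering solution is defined by

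$$
\psi=\delta(x-x_b)+\frac{\hat K\psi}{D-i0}, \tag{4}
$$

with $\hat K\psi$ bounded.

We denote the moments of a function by $\psi_j=\int e^{jx}\psi\,dx$. As $x\to-\infty$, we have $D\simeq-1/a\kappa$ and $\hat K\psi\simeq(4u/3\pi\gamma)e^{2x}\psi_{-2}$. The convergence of $\psi_{-2}$ is checked in Section III A. Hence $c=-2\pi\mathcal N\gamma^2ug^2a^3\psi_{-2}/k_0$, and Eq. (2) becomes

$$
\Gamma=\alpha\,\frac{\bar E}{\hbar}\,a^6n_M^2n_m,\qquad \alpha=C\,W, \tag{5}
$$

$$
C=\frac{256\pi^2}{3}\,\frac{u^2\gamma^3}{1-u},\qquad W=\frac{Zg^4}{16}\,|\psi_{-2}|^2 . \tag{6}
$$

We also need the transform of the kernel. Use $Q_1(w)=\frac12\int_{-1}^1y\,dy/(w-y)$, together with

$$
\int \frac{e^{zt}\,dt}{\cosh t+\cos\omega}=\frac{2\pi\sin z\omega}{\sin\omega\,\sin\pi z}.
$$

Setting $uy=\sin\theta$, $\omega=\pi/2+\theta$ and $\varphi=\arcsin u$ gives

$$
\beta(z)\equiv\int K(t)e^{zt}dt=\frac{1}{u^2\gamma\sin(\pi z/2)}\int_0^\varphi\sin\theta\,\sin z\theta\,d\theta ,
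$$

which extends analytically to $|\mathrm{Re}\,z|<2$. Three constants enter our results:

$$
\Lambda_0=1-\beta(0)=1-\frac{2(u-\gamma\varphi)}{\pi u^2\gamma},\qquad
\Lambda_1=1-\beta(\pm1)=1-\frac{\varphi-u\gamma}{2u^2\gamma}, \tag{7}
$$

$$
b=\frac12\int t^2K\,dt=\frac{1}{12\pi u^2\gamma}\int_0^\varphi\theta\,(\pi^2-4\theta^2)\sin\theta\,d\theta . \tag{8}
$$

By Eq. (3), $\Lambda_1<\Lambda_0$ and both decrease with the mass ratio. They vanish at $M/m\simeq8.62$ and $13.6$, respectively [2].

## III. THEORETICAL RESULTS: ARBITRARY MASS RATIO

### A. Exact rate

Let $v$ be the square-integrable solution of

$$
(1-\hat K-ig\cosh x)\,v=1,\qquad\text{and set}\qquad S(g)=\frac1\pi\,\mathrm{Im}\int v\,dx . \tag{9}
$$

Our central result is that $S>0$ and, for every mass ratio and every $r>0$,

$$
\boxed{\,W=\frac{A^2}{4S},\qquad A=\Lambda_1+(\Lambda_0\Lambda_1+2r)\,S .\,} \tag{10}
$$

The derivation uses three standard tools: rotation of the momentum contour [17], a positive-commutator argument [18], and the moment recursion familiar from zero-energy three-body problems [2,9]. The additional ingredient is a reflection symmetry that appears after a rotation by $\pi/2$ and yields a sum rule.

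**Uniqueness of the scattering state.** The difference of two solutions of Eq. (4) has the form $h=H/(D-i0)$ with $H=\hat Kh$ bounded and smooth. The integral $\int\bar Hh\,dx$ is real, because $K$ is real and even. Its imaginary part also equals $\pi Z|H(x_b)|^2$, so $H(x_b)=0$. Thus $h$ is smooth, and $h,h'=O(e^{-|x|})$.

Differentiating $(D-\hat K)h=0$ gives $(D-\hat K)h'=-g\cosh x\,h$. We multiply by $\bar h$ and integrate. The left side vanishes by symmetry of $D-\hat K$, so $\int\cosh x\,|h|^2dx=0$ and $h=0$.

**An auxiliary solution.** For $-\pi<\mathrm{Im}\,\zeta<0$, consider $L_\zeta=D(x+\zeta)-\hat K$ on $L^2(\mathbb R)$. Its domain does not depend on $\zeta$. The operator $\hat K$ is bounded and self-adjoint, while $\mathrm{Im}\,D(x+\zeta)\le-g|\sin\mathrm{Im}\,\zeta|$. Therefore $L_\zeta$ has a bounded inverse, analytic in $\zeta$.

The equation $L_\zeta w_\zeta=1$ then has the unique $L^2$ solution

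$$
w_\zeta=D_\zeta^{-1}+L_\zeta^{-1}\hat KD_\zeta^{-1},\qquad D_\zeta=D(x+\zeta).
$$

Real shifts of $\zeta$ merely translate it. Hence $w_\zeta(x)=w(x+\zeta)$ for a single function $w$, analytic in the strip. On each horizontal line $w=F/D$, with $F=1+\hat Kw$ bounded. It follows that $w$ and $F-1$ are $O(e^{-|\mathrm{Re}\,z|})$, uniformly in closed substrips.

Next we take the line $\mathrm{Im}\,z'=-\frac12\arccos u$ in the representation $F(z)=1+\int K(z-z')w(z')\,dz'$. Analyticity of $K$ continues $F$ across the real axis, with the same bound on $F-1$. Moving the integration line up to the real axis, below the pole at $x_b$, we find

$$
w=\frac{F}{D-i0},\qquad F=1+\hat Kw\qquad(x\in\mathbb R). \tag{11}
$$

On the middle line of the strip, $D(x-i\pi/2)=1-ig\cosh x$. Thus $w(x-i\pi/2)=v(x)$, and uniqueness shows that **$v$ is even**. Equation (9) also gives $\pi S=\int g\cosh x\,|v|^2dx>0$.

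**Relation to the scattering state.** Let $f=\mathrm{Im}\,w$ on the real axis. A shift of the contour gives

$$
f_0=\mathrm{Im}\int v\,dx=\pi S. \tag{12}
$$

Subtracting from Eq. (11) its complex conjugate yields

$$
f=\pi Z\,\overline{F(x_b)}\,\delta(x-x_b)+\frac{\hat Kf}{D-i0}.
$$

Moreover, the imaginary part of $\int\bar Fw\,dx$ equals both $\pi Z|F(x_b)|^2$ and $f_0$. So $Z|F(x_b)|^2=S\neq0$. Consequently $\psi=f/[\pi Z\overline{F(x_b)}]$ is the solution of Eq. (4), and

$$
W=\frac{g^4f_{-2}^2}{16\pi^2S}. \tag{13}
$$

Away from the pole, $f=\mathrm{Im}F/D=O(e^{-2|x|})$. Inserting this once more into $f=\hat Kf/D$ gives $f=O(|x|e^{-3|x|})$. All moments $f_j$ with $|j|\le2$ therefore converge.

**The sum rule.** We integrate $g\cosh z\;w(z)$ from $-X$ to $X$, passing below $x_b$, and deform the path through the corners $\mp X-i\pi/2$.

On the lower side the integrand is $-ig\sinh x\,v(x)$. This is odd and contributes nothing. On the vertical sides it tends to $\pm1$ as $\mathrm{Re}\,z\to\pm\infty$, so each side contributes $i\pi/2$ in the limit $X\to\infty$. Taking the imaginary part,

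$$
\frac g2\,(f_1+f_{-1})=\pi . \tag{14}
$$

**Closing the recursion.** We multiply $(D-\hat K)f=0$ by $1$ and by $e^{-x}$, and integrate:

$$
\Lambda_0f_0+\frac g2(f_1-f_{-1})=0,\qquad \Lambda_1f_{-1}+\frac g2(f_0-f_{-2})=0 .
$$

The first relation, with Eqs. (12) and (14), gives $gf_{-1}=\pi(1+\Lambda_0S)$. The second then gives

$$
f_{-2}=\frac{2\pi}{g^2}\Big[\Lambda_1+\Big(\Lambda_0\Lambda_1+\frac{g^2}{2}\Big)S\Big].
$$

Substitution into Eq. (13) proves Eq. (10).

### B. The function $S$

**Monotonicity.** Let $s=(\cosh x)^{-1/2}$, so that $\|s\|^2=\pi$. The operator $T=s(1-\hat K)s$ is bounded, self-adjoint and independent of $g$. Equation (9) is solved by $v=s\,(T-ig)^{-1}s$. The spectral theorem gives

$$
S(g)=\int\frac{g}{\tau^2+g^2}\,d\nu(\tau), \tag{15}
$$

where the probability measure $\nu$ depends only on the mass ratio. Hence $gS$ is nondecreasing in $g$, is at most $1$, and tends to $1$ as $g\to\infty$.

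**Closed-form bounds.** For $\Lambda_0\ge0$, that is up to mass ratio $13.6$, we have

$$
\boxed{\,|\Omega S-1|\le\frac{b}{\pi\Omega},\qquad \Omega=\sqrt{\Lambda_0^2+4r}.\,} \tag{16}
$$

To show this, split the operator in Eq. (9) as $L_0+B$, with $L_0=\Lambda_0-ig\cosh x$ and $B=\beta(0)-\hat K$. The Fourier multiplier of $B$ is $\int K(t)(1-\cos pt)\,dt$, which lies between $0$ and $bp^2$. The function $v_0=1/L_0$ satisfies $\mathrm{Im}\int v_0\,dx=\pi/\Omega$, and $v=v_0-L_0^{-1}Bv$.

For $y=B^{1/2}v$ and $y_0=B^{1/2}v_0$, the last equation implies

$$
y+B^{1/2}L_0^{-1}B^{1/2}y=y_0 .
$$

Since $\mathrm{Re}\,L_0^{-1}\ge0$, taking the scalar product with $y$ gives $\|y\|\le\|y_0\|$. Therefore

$$
\Big|\int(v-v_0)\,dx\Big|=\Big|\int y_0\,y\,dx\Big|\le\|y_0\|^2\le b\int|v_0'|^2dx .
$$

With $\eta=g\sinh x$, we have $|v_0'|^2=\eta^2/(\Omega^2+\eta^2)^2$ and $dx\le d\eta/|\eta|$. The last integral is thus at most $1/\Omega^2$, which proves Eq. (16).

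Inserting the central value $S=1/\Omega$ into Eq. (10) gives the compact approximation

$$
W\simeq\frac{(\Omega+\Lambda_0)^2\,(\Omega-\Lambda_0+2\Lambda_1)^2}{16\,\Omega}, \tag{17}
$$

whose error is controlled by Eq. (16).

**Convergent series.** Let $d=(1-ig\cosh x)^{-1}$. Then $|d|\le Z$ and $\int|\mathrm{Im}\,d|\,dx=\pi Z$. If $Z\beta(0)<1$, the series $v=\sum_n(d\hat K)^nd$ converges in $L^1$ and $L^2$. This condition holds at every width when $\Lambda_0\ge0$. With $t_0=0$, we obtain

$$
S=\sum_{n\ge0}\int J_n\prod_{j=1}^nK(t_j-t_{j-1})\,dt_j,\qquad
J_n=\frac1\pi\,\mathrm{Im}\int\prod_{j=0}^nd(x+t_j)\,dx . \tag{18}
$$

The imaginary part of the product is at most $Z^n\sum_j|\mathrm{Im}\,d(x+t_j)|$ in modulus. Hence $|J_n|\le(n+1)Z^{n+1}$, and the $n$th term is bounded by $(n+1)Z^{n+1}\beta(0)^n$.

For distinct $t_j$, we shift the contour back to the real axis, where only the poles contribute to the imaginary part. This gives

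$$
J_n=Z\sum_{j=0}^n\prod_{l\ne j}\frac{1}{1-\cosh(t_l-t_j)+Z^{-1}\sinh(t_l-t_j)} . \tag{19}
$$

**Limiting cases.** As $g\to0$, Eq. (19) tends to $\sum_j\prod_{l\ne j}e^{t_l}/(e^{t_l}-e^{t_j})$. This sum equals $1$, being the Lagrange interpolant of the constant $1$ at the nodes $e^{t_j}$, evaluated at the origin. For $\Lambda_0>0$, dominated convergence in Eq. (18) then gives $S\to\sum_n\beta(0)^n=1/\Lambda_0$, so that

$$
W\to\Lambda_0\Lambda_1^2\qquad(r\to0). \tag{20}
$$

Equations (5), (6) and (20) coincide at every mass ratio below $13.6$ with Eqs. (11) and (12) of Ref. [2]. In the notation used there, $\lambda(1)=-u/\gamma$, $\lambda(0)=4\Lambda_1/\pi$ and $\lambda(-1)=\pi\Lambda_0/2$. For equal masses we find $\alpha=147.6$, against the quoted value $148$. This checks the normalization independently.

In the opposite limit, $gS\to1$ gives $W\simeq r^{3/2}/2$. Equation (17) is therefore exact in both limits.

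### C. The interference zero

For $M/m\le8.62$, more precisely for $\Lambda_1\ge0$, the amplitude $A$ is positive at every $r>0$. The inequality between arithmetic and geometric means gives

$$
W\ge\Lambda_0\Lambda_1^2+2\Lambda_1r . \tag{21}
$$

A finite width thus creates no zero, and it never lowers the rate at fixed $a$.

For $8.62<M/m\le13.6$, more precisely for $\Lambda_1<0\le\Lambda_0$, we write

$$
\frac{A}{gS}=\frac g2-|\Lambda_1|\Big(\frac{\Lambda_0}{g}+\frac1{gS}\Big). \tag{22}
$$

By Eq. (15), the right side is continuous and strictly increasing in $g$. It is negative for $g<2|\Lambda_1|$ and diverges to $+\infty$ as $g\to\infty$.

**The threshold rate therefore vanishes at exactly one value $r_0$ of $R^*/a$.** Petrov's zero is the endpoint of a curve of zeros in the plane of mass ratio and width. The approximation (17) places this curve at

$$
r_0\simeq|\Lambda_1|\,(\Lambda_0+|\Lambda_1|). \tag{23}
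$$

## IV. THEORETICAL RESULTS: CHROMIUM AND LITHIUM

The mixture has two recombination channels, depending on which species supplies the identical fermions. Table I lists their constants for the mass ratio $8.80126$.

**Table I.** Constants from Eqs. (6)–(8).

| Channel | $u$ | $\Lambda_0$ | $\Lambda_1$ | $b$ | $C$ |
|---|---|---|---|---|---|
| Cr-Cr-Li | 0.897972 | 0.26934 | −0.014527 | 0.2119 | 567.2 |
| Li-Li-Cr | 0.102028 | 0.97814 | 0.96571 | 0.0090 | 9.611 |

We first locate the Cr-Cr-Li zero. The sign of $A$ is that of $2r-|\Lambda_1|(\Lambda_0+1/S)$.

- At $r=1/280$, Eq. (16) gives $1/S>0.239$. The subtracted term then exceeds $0.0073$, while $2r<0.0072$, so $A<0$.
- At $r=1/200$, it gives $1/S<0.392$. The subtracted term is then below $0.0097$, while $2r=0.01$, so $A>0$.

The unique zero therefore satisfies

$$
200<a/R^*<280, \tag{24}
$$

and Eq. (23) estimates it at $a\simeq240R^*$.

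Table II gives the rates at other widths. For Cr-Cr-Li with $A>0$, $W$ increases with $S$, so the two ends of Eq. (16) bound the rate. For Li-Li-Cr, $|\partial\ln W/\partial\ln S|\le1$ and $b/\pi\Omega<0.003$, so Eq. (17) is accurate to $0.3\%$ at all widths.

To isolate the effect of interference, we also list the Cr-Cr-Li rate without rescattering. It follows from $\psi=\delta(x-x_b)$, for which $W=Z(1+Z^{-1}+2r)^2/4$.

**Table II.** The coefficient $\alpha$ of Eq. (5). Intervals are bounds within the model, rounded outward.

| $R^*/a$ | Cr-Cr-Li | Cr-Cr-Li without rescattering | Li-Li-Cr |
|---|---|---|---|
| 0 | 0.0322 | 567 | 8.77 |
| 0.01 | 0.033–0.074 | 579 | 8.95 |
| 0.1 | 6.3–8.0 | 681 | 10.6 |
| 1 | 262–282 | 1739 | 28.0 |
| 10 | 8770–8980 | 16630 | 276 |

The near cancellation found at zero range is fragile. Relative to that prediction, the Cr-Cr-Li rate is larger by at least a factor $190$ at $a=10R^*$, and by more than $8000$ at $a=R^*$. Interference still helps at these two points, where it reduces the rate by factors of about $100$ and $6$.

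The ordering of the two channels also changes. At $R^*=0$ the Li-Li-Cr coefficient is about $270$ times the Cr-Cr-Li one, whereas at $a=R^*$ it is about ten times smaller. By Eq. (21), the Li-Li-Cr channel is never extinguished.

Finally, we consider the ground-state resonance at $1414\,$G. Reference [5] gives $a_{\rm bg}=41.5\,a_0$, a width $\Delta=0.47\,$G and a differential magnetic moment $\delta\mu=2.0\,\mu_B$. These yield

$$
R^*=\frac{\hbar^2}{2\mu\,a_{\rm bg}\,\delta\mu\,\Delta}\simeq6.1\times10^3\,a_0,\qquad r\simeq\frac{|B-B_0|}{3.2\ \text{mG}}.
$$

The zero (24) then lies only $11$–$16\,\mu$G from the pole, where $E_b/k_B$ is of order $10\,$pK. It is not a practical working point for this resonance. By contrast, $r=1$ and $r=10$ correspond to $E_b/k_B\simeq0.16\,\mu$K and $3\,\mu$K. In that range Eq. (17) reproduces the exact model rate to better than $4\%$.

## V. CONCLUSIONS AND OUTLOOK

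We have extended the threshold recombination rate of a two-component Fermi mixture from zero range to arbitrary resonance width. Equation (10) is exact for all mass ratios. Up to mass ratio $13.6$, its one non-elementary ingredient is given by the series (18) and bounded by Eq. (16).

For Cr-Li, the suppression anticipated in Ref. [3] becomes a complete cancellation of the leading Cr-Cr-Li rate at one scattering length. Most of the suppression is lost, however, at the detunings accessible with the known resonances. Lifetime estimates for repulsive Cr-Li gases should therefore use Eq. (10), or its closed approximation (17), for both channels.

Our error bounds hold within the two-channel model and at leading order in the collision energy. They do not cover the background scattering length, Cr-Cr dipolar forces, or decay into deeply bound dimers. These effects, together with higher-order terms in the energy, will set the residual Cr-Cr-Li loss at the zero. A measurement of the Cr and Li loss rates against detuning, at kinetic energies well below $E_b$, would test the predictions without adjustable parameters.
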